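\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Sbb}{\mathbb S}
\newcommand{\pfrak}{\mathfrak p}
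\newcommand{\dfrak}{\mathfrak d}
\newcommand{\cfrak}{\mathfrak c}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cantor}{{}^\omega2}

\begin{document}

\title[Rapid filters and Martin's axiom]{Rapid filters, Martin's axiom and measure zero modulo ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for any regular uncountable $\kappa$, it is consistent that there are no rapid filters, and hence no Q-points, while Martin's axiom holds for $\sigma$-centered posets and fewer than $\kappa$ dense sets. In our model $\mathfrak p=\kappa$, $\mathfrak d=\mathfrak c=\kappa^+$, and every dominating family of subsets of $\omega$ contains an infinite almost disjoint family. By a theorem of Raisonnier, ``$\sigma$-centered'' cannot be replaced by ``$\sigma$-linked''. It follows that $\mathrm{add}(\mathcal N)$ is the only entry of Cicho\'n's diagram that yields a rapid ultrafilter by being larger than $\aleph_1$.

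We also show that the existence of Q-points is a statement about Lebesgue measure: it holds iff the two notions of measure zero modulo $J$ introduced by Gavalov\'a and Mej\'ia differ for some maximal ideal $J$. We determine exactly which maximal ideals these are.
\end{abstract}

\maketitle

\section{Introduction}

Rapid filters are one of the main links between the combinatorics of $\omega$ and Lebesgue measure. A family $\Dcal\subseteq[\omega]^\omega$ is \emph{dominating} if the increasing enumerations of its members form a dominating family in ${}^\omega\omega$, and a filter on $\omega$ is \emph{rapid} if it is dominating. (Our filters contain all cofinite sets.) Such filters are neither measurable nor meager \cite{Tal}, which is the basis of Raisonnier's proof \cite{Rai} of Shelah's theorem on the measure problem. The standard examples are the \emph{Q-points}, the ultrafilters that contain a partial selector for each partition of $\omega$ into finite sets.

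There are two classical ways of obtaining rapid ultrafilters from cardinal characteristics. The first is a recursion along a dominating family: Canjar \cite{Can} showed that $\cov(\Mcal)=\dfrak$ gives a Q-point. The second uses only $\aleph_1$ many reals, however large $\dfrak$ is: Raisonnier \cite{Rai} showed that $\add(\Ncal)>\aleph_1$ gives a rapid filter. So Martin's axiom for $\sigma$-linked posets and just $\aleph_1$ dense sets already implies that rapid ultrafilters exist.

In the other direction, Miller \cite{Mil} proved that there are no rapid ultrafilters in Laver's model. There are none in the Mathias model, or under near coherence of filters \cite{Bla86,BS87}, and Judah and Shelah \cite{JS} obtained a model without them in which $\cov(\Ncal)=\cfrak$ is large. See \cite{HHS,HO} for recent work on the number of Q-points. As far as we know, all published models without Q-points satisfy $\cov(\Mcal)=\aleph_1$ and $\dfrak=\aleph_2$. This leaves open whether Raisonnier's theorem has an analogue for category or for $\sigma$-centered posets. Our main result says that it has none, whatever number of dense sets is allowed.

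\begin{mainthm}\label{mainA}
Let $\kappa=\kappa^{<\kappa}$ be an uncountable cardinal. Then some cofinality preserving poset forces the following statements.
\begin{enumerate}[label=\rm(\alph*)]
\item $\pfrak=\cov(\Mcal)=\kappa$ and $\dfrak=\cfrak=\kappa^+$.
\item Every dominating family $\Dcal\subseteq[\omega]^\omega$ contains an infinite almost disjoint family. In particular, there are no rapid filters and no Q-points.
\end{enumerate}
\end{mainthm}

By Bell's theorem \cite{Bell}, $\pfrak\geq\kappa$ is equivalent to Martin's axiom for $\sigma$-centered posets and fewer than $\kappa$ dense sets. Since $\pfrak$ lies below nearly all the classical characteristics, we learn exactly for which of them Raisonnier's theorem holds.

\begin{mainthm}\label{mainB}
Assume that $\mathrm{ZFC}$ is consistent. Let $\mathfrak x$ be a cardinal characteristic in Cicho\'n's diagram or one of $\mathfrak m,\pfrak,\mathfrak h,\mathfrak s,\mathfrak g,\mathfrak e,\mathfrak a,\mathfrak r,\mathfrak u,\mathfrak i$. Then the following statements are equivalent.
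\begin{enumerate}[label=\rm(\roman*)]
\item $\mathrm{ZFC}$ proves that $\mathfrak x>\aleph_1$ implies the existence of a rapid ultrafilter.
\item $\mathfrak x$ is $\add(\Ncal)$ or $\mathfrak m$.
\end{enumerate}
\end{mainthm}

The model for Theorem~\ref{mainA} has many Cohen reals, so the Laver property is not available. Instead, we add a ccc poset by approximations of size ${<}\kappa$. Its conditions are open subsets of one fixed product of countable discrete spaces, which makes the chain condition automatic. Each coordinate $\xi<\kappa^+$ carries a generic set $m_\xi\subseteq\omega$, and the points of the product are the configurations in which all the $m_\xi$ are finite. Main Lemma~\ref{read} shows that an arbitrary name for a subset of $\omega$ can be evaluated at densely many of these points. If the set is sparser than $m_\xi$ then its values are finite, and Main Lemma~\ref{amalg} uses this to amalgamate two approximations so that two such sets become almost disjoint.

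Some ingredients have well-known ancestors. Adding a ccc poset by a closed preparatory forcing is an established method, see e.g.\ \cite{GKSW}. Each $m_\xi$ is kept unbounded over the earlier coordinates, as in the matrix iterations of Blass and Shelah \cite{BS89}. The idea of steering a sparse set by postponing the next point of a generic real goes back to Miller \cite{Mil}, and the proof of Main Lemma~\ref{read} is in the spirit of maximal topologies \cite{vD}.

Our starting point was the work of Gavalov\'a and Mej\'ia \cite{GM}. For an ideal $J$ on $\omega$ they define a $\sigma$-ideal $\Ncal_J$ of sets of \emph{measure zero modulo $J$}, and a variant $\Ncal^-_J\subseteq\Ncal_J$ based on summable sequences. Both equal $\Ncal$ when $J$ is meager, and in \cite[Sec.~7.2]{GM} it is left open whether they can coincide for a non-meager $J$. For maximal ideals, which are never meager, the comparison is governed by Q-points.

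\begin{mainthm}[Theorem~\ref{char} and Corollary~\ref{corQ}]\label{mainC}
Let $J$ be a maximal ideal on $\omega$ with dual ultrafilter $U$. Then $\Ncal^-_J\neq\Ncal_J$ iff $U$ is not rapid and some finite-to-one image of $U$ is a Q-point. Consequently:
\begin{enumerate}[label=\rm(\alph*)]
\item In $\mathrm{ZFC}$, there is a maximal ideal $J$ with $\Ncal^-_J=\Ncal_J$.
\item This equality holds for all maximal ideals iff there are no Q-points.
\end{enumerate}
\end{mainthm}

Thus, in the model of Theorem~\ref{mainA}, the two notions agree for all maximal ideals.

\subsection*{Structure of the paper}
Section~\ref{sec:sys} introduces the approximations and shows how to add pseudo-intersections. Sections~\ref{sec:read} and~\ref{sec:amalg} contain the two Main Lemmas, and Theorems~\ref{mainA} and~\ref{mainB} are proved in Section~\ref{sec:cons}. Section~\ref{sec:NJ}, which is independent of the others, proves Theorem~\ref{mainC}. Section~\ref{sec:Q} lists some open questions. We refer to \cite{Bla10} for cardinal characteristics.

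\section{Systems of open sets}\label{sec:sys}

Until the end of Section~\ref{sec:cons}, fix an uncountable cardinal $\kappa=\kappa^{<\kappa}$. It is necessarily regular.

For $I\subseteq\kappa^+$, let $X_I$ be the set of all $x\colon I\to[\omega]^{<\omega}$ such that $x(\xi)=\emptyset$ for all but finitely many $\xi$. The letters $u,v,w$ denote finite partial functions from $I$ to $[\omega]^{<\omega}$, and $[u]:=\{x\in X_I: u\subseteq x\}$. These sets form a base of the \emph{product topology}. For $p\subseteq X_I$ and $\eta\leq\kappa^+$, let
\[\exists_\eta p:=\{x\in X_I: (\exists y\in p)\ y\rest\eta=x\rest\eta\}.\]
A \emph{section} of $p$ is a set of the form $\exists_\eta(p\cap[u])$ with $\dom u\subseteq I\sm\eta$. When $I\subseteq K$, we identify a subset of $X_I$ with its preimage in $X_K$. This is compatible with Boolean operations and with $\exists_\eta$.

\begin{definition}\label{def:sys}
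A \emph{system on $I$} is a topology $\tau$ on $X_I$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item every member of $\tau$ is open in the product topology;
\item $\{x:k\in x(\xi)\}$ is $\tau$-clopen for all $\xi\in I$ and $k<\omega$;
\item every section of a member of $\tau$ belongs to $\tau$.
\end{enumerate}
The system is \emph{small} if $|I|<\kappa$ and $\tau$ has a base of size ${<}\kappa$.

Forcing with $\tau$ means forcing with $\tau\sm\{\emptyset\}$ ordered by inclusion. For $\xi\in I$, let $\dot m_\xi$ name the set of those $k$ such that $\{x:k\in x(\xi)\}$ is in the generic filter.

If $\sigma$ is a system on $K\supseteq I$, we write $\tau\lessdot\sigma$ when $\tau\subseteq\sigma$ and each non-empty $q\in\sigma$ has a \emph{reduction}, that is, a non-empty $p\in\tau$ all of whose non-empty $\tau$-open subsets meet $q$.
\end{definition}

Two conditions are compatible iff they intersect, so $\tau\lessdot\sigma$ says that $\tau$ is a complete subposet of $\sigma$. This relation is transitive. If $\tau\subseteq\sigma'\subseteq\sigma$ are systems and $\tau\lessdot\sigma$, then $\tau\lessdot\sigma'$.

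\begin{fact}\label{basic}\
\begin{enumerate}[label=\rm(\alph*)]
\item If $\sigma$ is a system on $I$ and $|I|<\kappa$, then any family of fewer than $\kappa$ members of $\sigma$ is contained in a small system $\sigma'\subseteq\sigma$ on $I$.
\item Any $\lessdot$-increasing sequence of small systems of length ${<}\kappa$ has a small $\lessdot$-upper bound.
\item If $|I|<\kappa$, then there are at most $\kappa$ subsets of $X_I$ and at most $\kappa$ small systems on $I$.
\end{enumerate}
\end{fact}

\begin{proof}
For (a), add the sets from (S2) and their complements to the family, and close under finite intersections and sections. The result has size ${<}\kappa$. It is a base of a system because sections commute with unions. For (b), the union of the sequence is likewise a base of a system, which is small by the regularity of $\kappa$. Each of its non-empty members contains a non-empty member of some term of the sequence, so it has a reduction to every term. Item (c) follows from $|X_I|<\kappa$ and $\kappa^{<\kappa}=\kappa$.
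\end{proof}

Mathias--Prikry forcing can be placed at a new top coordinate.

\begin{lemma}\label{mathias}
Let $\tau$ be a small system on $I$ and let $\zeta<\kappa^+$ be above all members of $I$. Let $\mathcal A$ be a set of fewer than $\kappa$ many $\tau$-names for subsets of $\omega$ whose finite intersections are forced to be infinite. Then there is a small system $\sigma$ on $I\cup\{\zeta\}$ such that $\tau\lessdot\sigma$ and $\sigma$ forces that $\dot m_\zeta$ is infinite and $\dot m_\zeta\subseteq^*\dot A$ for all $\dot A\in\mathcal A$.
\end{lemma}

\begin{proof}
For finite $t\subseteq\omega$, let $\|t\subseteq\dot A\|$ be the union of all conditions in $\tau$ forcing $t\subseteq\dot A$. Define
\[e(N,\dot A):=\{x\in X_{I\cup\{\zeta\}}: x\rest I\in\|x(\zeta)\sm N\subseteq\dot A\|\}.\]
Let $\sigma$ be the topology generated by $\tau$, the sets $e(N,\dot A)$ for $N<\omega$ and $\dot A\in\mathcal A$, and the sets $\{x:k\in x(\zeta)\}$ and their complements. For any $q\in\sigma$ and finite $t$, the set
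\[q_t:=\{x\rest I:x\in q,\ x(\zeta)=t\}\]
is in $\tau$, since this is true for the generators. Hence $q$ is product-open and its sections at $\zeta$ are in $\tau$. Its sections at $\eta<\zeta$ are sections of these, so they are in $\tau$ too. Thus $\sigma$ is a small system, and $\exists_\zeta q$ is a reduction of $q$ whenever $q\neq\emptyset$.

Let $q$ be a non-empty finite intersection of generators, and fix $t$ with $q_t\neq\emptyset$. If $t\subseteq N$, then $q$ meets $e(N,\dot A)$ for any $\dot A\in\mathcal A$. This condition forces $\dot m_\zeta\sm N\subseteq\dot A$, because $e(N,\dot A)\cap\{x:k\in x(\zeta)\}\subseteq\|\{k\}\subseteq\dot A\|$ for $k\geq N$. Finally, there are arbitrarily large $k$ such that some non-empty $\tau$-open $p\subseteq q_t$ forces $k\in\dot A$ for the finitely many $\dot A$ mentioned in $q$. If $k$ is large enough then $p\subseteq q_{t\cup\{k\}}$, so $q$ meets $\{x:k\in x(\zeta)\}$. Therefore $\dot m_\zeta$ is forced to be infinite.
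\end{proof}

\section{Reading names at finite configurations}\label{sec:read}

The conditions deciding a statement have $\tau$-dense union, but this union may be far from dense in the product topology. For example, when $I=\{\xi\}$ and $\tau$ is Cohen forcing, no condition containing the empty configuration decides the parity of $\min\dot m_\xi$. We show that this can be repaired without changing the forcing and without losing (S3).

\begin{definition}
Let $\tau$ be a system and $\dot A$ a $\tau$-name for a subset of $\omega$. We say that $\tau$ \emph{reads} $\dot A$ if, for each $k<\omega$, there are disjoint $a^+_k,a^-_k\in\tau$ whose union is dense in the product topology, such that $a^+_k\Vdash k\in\dot A$ and $a^-_k\Vdash k\notin\dot A$. (The empty set forces everything.)
\end{definition}

For a system $\tau$ on $I$ and $\theta\leq\kappa^+$, let $\tau_\theta$ be the topology generated by $\tau$ and the sets $[u]$ with $\dom u\subseteq I\sm\theta$. These topologies decrease from the product topology $\tau_0$ to $\tau_{\kappa^+}=\tau$. Since $\exists_\eta(p\cap[u])=[u\rest\eta]\cap\exists_\eta(p\cap[u\rest(I\sm\eta)])$, (S3) gives
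\begin{equation}\label{eq:ex}
\exists_\eta\text{ maps $\tau_\theta$ into $\tau_\theta$ for all $\theta$, and it maps $\tau_\eta$ into $\tau$.}
\end{equation}

\begin{definition}
A product-open set $a\subseteq X_I$ is \emph{$\tau$-admissible} if, for every $\theta\leq\kappa^+$ and every $O\in\tau_\theta$ meeting $a$, the set $O\cap a$ contains a non-empty member of $\tau_\theta$.
\end{definition}

\begin{lemma}\label{adm}
The family of $\tau$-admissible sets contains $\tau$ and is closed under unions, under intersections with members of $\tau$, and under sections.
\end{lemma}

\begin{proof}
Only the last assertion needs an argument. Let $a$ be admissible and let $b=\exists_\eta(a\cap[u])$ be a section of it. Then $b$ is product-open. Suppose that $O\in\tau_\theta$ meets $b$, and put $\theta':=\min\{\theta,\eta\}$. By \eqref{eq:ex}, $(\exists_\eta O)\cap[u]\in\tau_{\theta'}$. This set meets $a$, so it contains a non-empty $O'\in\tau_{\theta'}$ with $O'\subseteq a$. Now $\exists_\eta O'$ is contained in $b$, meets $O$, and belongs to $\tau_\theta$ by \eqref{eq:ex}. So $O\cap\exists_\eta O'$ is as required.
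\end{proof}

\begin{lemma}\label{sat}
For any system $\tau$ on $I$ there is a system $\sigma\supseteq\tau$ on $I$ such that $\tau$ is a dense subposet of $\sigma$ and every $\sigma$-admissible set belongs to $\sigma$.
\end{lemma}

\begin{proof}
Consider the systems on $I$ that contain $\tau$ and consist of $\tau$-admissible sets. The union of a chain of them generates another one, so there is a maximal one $\sigma$. For any $\theta$, each non-empty member of $\sigma_\theta$ contains a non-empty member of $\tau_\theta$: given a basic set $a\cap[u]$, apply the admissibility of $a$ to $O=[u]$. Hence $\tau$ is dense in $\sigma$, and $\sigma$-admissible sets are $\tau$-admissible.

Suppose that some $\sigma$-admissible set is not in $\sigma$. Let $\zeta\leq\kappa^+$ be least such that there is such a set $a$ with $a=\exists_\zeta a$. The topology
\[\sigma':=\{p\cup(p'\cap a):p,p'\in\sigma\}\]
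consists of $\sigma$-admissible sets. We check that it satisfies (S3), contradicting the maximality of $\sigma$. Let $b=\exists_\eta(p'\cap a\cap[u])$ be a section of $p'\cap a$. If $\eta\geq\zeta$, then $b=a\cap\exists_\eta(p'\cap[u])\in\sigma'$. If $\eta<\zeta$, then $b$ is $\sigma$-admissible by Lemma~\ref{adm} and $b=\exists_\eta b$, so $b\in\sigma$ by the minimality of $\zeta$.
\end{proof}

\begin{mainlemma}\label{read}
Let $\tau$ be a small system on $I$ and $\dot A$ a $\tau$-name for a subset of $\omega$. Then there is a small system $\tau'$ on $I$ such that $\tau\lessdot\tau'$ and $\tau'$ reads $\dot A$.
\end{mainlemma}

\begin{proof}
Take $\sigma$ as in Lemma~\ref{sat}. By Fact~\ref{basic}(a), it suffices to show that $\sigma$ reads $\dot A$. Fix $k$. By Zorn's lemma, there is a maximal pair $(a^+,a^-)$ of disjoint members of $\sigma$ such that $a^+$ contains all conditions forcing $k\in\dot A$ and $a^-$ contains all those forcing $k\notin\dot A$. By disjointness, $a^+\Vdash k\in\dot A$ and $a^-\Vdash k\notin\dot A$.

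We first show that, for any $\theta$,
\begin{equation}\label{eq:max}
\text{if $c\in\sigma_\theta$ and $a^-\cap c$ is $\sigma_\theta$-dense in $c$, then $c\subseteq a^-$.}
\end{equation}
Let $O\in\sigma_\eta$ meet $c$. If $\eta\leq\theta$, then $O\cap c\in\sigma_\eta$. If $\eta>\theta$, then $O\cap c\in\sigma_\theta$, so $O\cap a^-$ is a non-empty member of $\sigma_\eta$. It follows that $a^-\cup c$ is $\sigma$-admissible, and therefore in $\sigma$. Moreover, $c\cap a^+$ is a $\sigma_\theta$-open subset of $c$ missing $a^-$, so it is empty. Now \eqref{eq:max} follows from the maximality of the pair.

Let $b$ be the interior of $X_I\sm a^-$ in the product topology. If $O\in\sigma_\theta$ meets $b$, then $O\nsubseteq a^-$. By \eqref{eq:max}, $O$ has a non-empty $\sigma_\theta$-open subset missing $a^-$, and this subset is contained in $b$. So $b$ is $\sigma$-admissible and $b\in\sigma$. By maximality, $a^+=b$. Hence $a^+\cup a^-$ is dense in the product topology.
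\end{proof}

\section{The effect of amalgamation on sparse sets}\label{sec:amalg}

For $A,m\subseteq\omega$, say that $A$ is \emph{$m$-sparse} if $|A\cap N|\leq|m\cap N|$ for all $N<\omega$. For sets of ordinals, $R<T$ means that each member of $R$ is below each member of $T$. If $\tau$ is a small system on $R\cup T$ and $R<T$, let $\tau\rest R$ consist of the members of $\tau$ that depend only on the coordinates in $R$. This is a small system on $R$ because, by (S3), the projections of a base of $\tau$ form a base of it.

\begin{mainlemma}\label{amalg}
Let $R<T<T'$ with $T$ and $T'$ non-empty. Let $\tau$ and $\tau'$ be small systems on $R\cup T$ and $R\cup T'$, respectively, such that $\tau\rest R=\tau'\rest R$.
\begin{enumerate}[label=\rm(\alph*)]
\item There is a small system $\sigma$ with $\tau\lessdot\sigma$ and $\tau'\lessdot\sigma$.
\item Assume further that $\xi\in T$ and $\xi'\in T'$, that $\tau$ reads $\dot A$ and forces it to be $\dot m_\xi$-sparse, and that $\tau'$ reads $\dot B$ and forces it to be $\dot m_{\xi'}$-sparse. If $p_0\in\tau$ and $p_0'\in\tau'$ intersect, then $\sigma$ can be chosen so that some condition below $p_0\cap p'_0$ forces that $\dot A\cap\dot B$ is finite.
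\end{enumerate}
\end{mainlemma}

\begin{proof}
Let $K:=R\cup T\cup T'$, $\delta:=\min T$ and $\delta':=\min T'$. We use three topologies on $X_K$, each with a base of sets
\[p\cap p'\cap[v]\qquad(p\in\tau,\ p'\in\tau').\]
For $\rho$ we allow $\dom v\subseteq T\cup T'$, for $\rho_0$ we allow $\dom v\subseteq T'$, and for $\rho_1$ we allow $\dom v\subseteq T$. Informally, in $\rho_0$ the coordinates in $T'$ can be held fixed while we force with $\tau$, and in $\rho_1$ the roles are reversed. Define
\[\Qcal:=\{q\in\rho:\text{for each $i<2$, $q$ is a $\rho$-dense subset of some }O_i\in\rho_i\}.\]
Since $\rho_0,\rho_1\subseteq\rho$, the family $\Qcal$ is closed under unions and finite intersections. It contains $\tau\cup\tau'$.

\smallskip
\noindent\emph{Step 1: $\Qcal$ is a system.}
Only (S3) has to be checked. Let $\eta\in K$ and $\dom u\subseteq K\sm\eta$, and write $S(q):=\exists_\eta(q\cap[u])$. Consider a basic set $W=p\cap p'\cap[v]$ with $v$ compatible with $u$, and put $w:=(u\cup v)\rest(K\sm\eta)$. If $\eta\in T'$, then
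\[S(W)=[v\rest\eta]\cap p\cap\exists_\eta(p'\cap[w]).\]
If $\eta\in R\cup T$, then $r:=\exists_{\delta'}(p'\cap[w\rest T'])$ belongs to $\tau'\rest R\subseteq\tau$, and
\[S(W)=[v\rest\eta]\cap\exists_\eta(p\cap r\cap[w\rest\delta']).\]
So $S$ maps each of $\rho$, $\rho_0$ and $\rho_1$ into itself. When $\eta\in R$ it maps $\rho$ into $\tau$, and we are done.

Assume that $\eta\in T\cup T'$, so $[u]\in\rho$. Let $q\in\Qcal$ with witnesses $O_0,O_1$. It is enough to see that $S(q)$ is $\rho$-dense in $S(O_i)$. Let $W\subseteq S(O_i)$ be a non-empty member of $\rho$. Then $O_i\cap[u]\cap\exists_\eta W$ is a non-empty member of $\rho$, so it contains some $y\in q$. Some $x\in W$ agrees with $y$ below $\eta$, and this $x$ is in $S(q)$.

\smallskip
\noindent\emph{Step 2: $\tau\lessdot\Qcal$ and $\tau'\lessdot\Qcal$.}
Let $\pr$ and $\pr'$ be the projections of $X_K$ onto $X_{R\cup T}$ and $X_{R\cup T'}$. For a basic set of $\rho$,
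\begin{align*}
\pr(p\cap p'\cap[v])&=p\cap[v\rest T]\cap\exists_{\delta'}(p'\cap[v\rest T']),\\
\pr'(p\cap p'\cap[v])&=p'\cap[v\rest T']\cap\exists_{\delta}(p\cap[v\rest T]).
\end{align*}
In both lines the last set belongs to $\tau\rest R=\tau'\rest R$. Hence $\pr$ maps $\rho$ into $\tau_\delta$ and $\rho_0$ into $\tau$, while $\pr'$ maps $\rho$ into $\tau'_{\delta'}$ and $\rho_1$ into $\tau'$.

Let $q\in\Qcal$ be non-empty, with witnesses $O_0,O_1$. If $p\in\tau$ is a non-empty subset of $\pr(O_0)$, then $p\cap O_0$ is a non-empty member of $\rho$, so it meets $q$. Thus $\pr(O_0)$ is a reduction of $q$ to $\tau$. In the same way, $\pr'(O_1)$ is a reduction to $\tau'$. By Fact~\ref{basic}(a), this proves (a). It also reduces (b) to finding a suitable condition in $\Qcal$.

\smallskip
\noindent\emph{Step 3: bounding the names.}
Let $a^\pm_k\in\tau$ and $b^\pm_k\in\tau'$ witness that $\dot A$ and $\dot B$ are read. An \emph{$A$-bound} is a pair $(c,F)$ such that $c\in\tau_\delta$, $F\subseteq\omega$ is finite, and $c\cap a^+_k=\emptyset$ for all $k\notin F$. Define \emph{$B$-bounds} $(c',F')$ in the same way from $\tau'_{\delta'}$ and $b^+_k$.

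We claim that any non-empty $W\in\rho$ meets $c$ for some $A$-bound $(c,F)$. Shrinking $W$, assume that $x(\xi)$ has a constant value $s$ on $W$. Suppose that $F$ is finite and $W\cap\bigcap_{k\in F}a^+_k\neq\emptyset$. Take $N$ with $F\cup s\subseteq N$. Then
\[\{x:x(\xi)\cap N=s\}\cap\bigcap_{k\in F}a^+_k\]
is a non-empty member of $\tau$ forcing $F\subseteq\dot A\cap N$ and $\dot m_\xi\cap N=s$. By sparseness, $|F|\leq|s|$. So we can choose such an $F$ maximal under inclusion, and then $c:=\pr(W\cap\bigcap_{k\in F}a^+_k)$ proves the claim. The same holds for $B$-bounds, using $\pr'$.

\smallskip
\noindent\emph{Step 4: the condition.}
By Step 3, there are an $A$-bound $(c_0,F_0)$ and a $B$-bound $(c'_0,F'_0)$ with $p_0\cap p'_0\cap c_0\cap c'_0\neq\emptyset$. Fix $n$ with $F_0\cup F'_0\subseteq n$, and define
\[\pi:=\bigcup\Big(c\cap c'\cap\bigcap_{k\in F'\sm n}a^-_k\cap\bigcap_{k\in F\sm n}b^-_k\Big),\]
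where the union runs over all $A$-bounds $(c,F)$ and all $B$-bounds $(c',F')$. Then $\pi\in\rho$, and $\pi$ meets $p_0\cap p'_0$ because it contains $c_0\cap c'_0$. For $k\geq n$, a term of this union misses $a^+_k$ when $k\notin F$, and misses $b^+_k$ when $k\in F$. Hence
\begin{equation}\label{eq:disj}
\pi\cap a^+_k\cap b^+_k=\emptyset\quad\text{for all }k\geq n.
\end{equation}

We show that $\pi\in\Qcal$. Let $O_0$ be the union of the sets $c'\cap\bigcap_{k\in F'\sm n}a^-_k$ over all $B$-bounds $(c',F')$. Then $\pi\subseteq O_0\in\rho_0$. To see that $\pi$ is $\rho$-dense in $O_0$, let $W$ be a non-empty $\rho$-open subset of $c'\cap\bigcap_{k\in F'\sm n}a^-_k$ for some $B$-bound $(c',F')$. By Step 3, we may assume that $W\subseteq c$ for an $A$-bound $(c,F)$. Replacing $c$ by $c\cap\bigcap_{k\in F'\sm n}a^-_k$ and removing $F'\sm n$ from $F$, we may also assume that $F\cap F'\subseteq n$. For $k\in F\sm n$ we then have $k\notin F'$, so $W$ misses $b^+_k$. Since $W$ is product-open, it meets the dense open set $\bigcap_{k\in F\sm n}(b^+_k\cup b^-_k)$ of the product topology. Therefore $W$ meets $\bigcap_{k\in F\sm n}b^-_k$, and so it meets $\pi$. The set $O_1$ is obtained symmetrically.

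Thus $\pi\cap p_0\cap p'_0$ is a condition in $\Qcal$. It is forced that $k\in\dot A\cap\dot B$ iff both $a^+_k$ and $b^+_k$ are in the generic filter. So, by \eqref{eq:disj}, this condition forces $\dot A\cap\dot B\subseteq n$, and it does so in any small system $\sigma\subseteq\Qcal$ containing $\tau\cup\tau'\cup\{\pi\}$.
\end{proof}

\section{Consistency results}\label{sec:cons}

Let $\Sbb$ be the poset of small systems on subsets of $\kappa^+$, where $\sigma$ is stronger than $\tau$ iff $\tau\lessdot\sigma$. If $H$ is $\Sbb$-generic, let
\[\Pbb:=\bigcup H\sm\{\emptyset\},\]
regarded as a family of subsets of $X_{\kappa^+}$ and ordered by inclusion. We force with $\Sbb*\dot\Pbb$. The pairs $(\tau,p)$ with $\emptyset\neq p\in\tau$ are dense in this iteration.

\begin{lemma}\label{delta}
For $\alpha<\kappa^+$, let $\tau^\alpha$ be a small system on $I_\alpha$, let $p_\alpha\in\tau^\alpha$ be non-empty, and let $\xi_\alpha\in I_\alpha\sm\alpha$. Then there are $\alpha,\beta$ and $R<T<T'$ such that
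\begin{gather*}
I_\alpha=R\cup T,\quad I_\beta=R\cup T',\quad \xi_\alpha\in T,\quad \xi_\beta\in T',\\
\tau^\alpha\rest R=\tau^\beta\rest R\quad\text{and}\quad p_\alpha\cap p_\beta\neq\emptyset.
\end{gather*}
\end{lemma}

\begin{proof}
Since $\kappa^{<\kappa}=\kappa$, we may thin out so that the $I_\alpha$ form a $\Delta$-system with root $R$. The sets $T_\alpha:=I_\alpha\sm R$ are pairwise disjoint, so at most $\kappa$ of them meet any given ordinal below $\kappa^+$. We may thus assume that $R<T_\alpha$ and $\xi_\alpha\in T_\alpha$. By Fact~\ref{basic}(c), we may further assume that $\tau^\alpha\rest R$ and the projection of $p_\alpha$ to $X_R$ do not depend on $\alpha$. Now take any $\alpha,\beta$ with $T_\alpha<T_\beta$.
\end{proof}

\begin{lemma}\label{pres}
The poset $\Sbb$ is ${<}\kappa$-closed and $\kappa^+$-cc. It forces that $\dot\Pbb$ is ccc, has size at most $\kappa^+$, and contains each $\tau\in\dot H$ as a complete subposet. Hence $\Sbb*\dot\Pbb$ preserves cofinalities and forces $\cfrak\leq\kappa^+$.
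\end{lemma}

\begin{proof}
Closure is Fact~\ref{basic}(b). Given $\kappa^+$ conditions, use Lemma~\ref{mathias} to extend the $\alpha$-th one so that it has a coordinate ${\geq}\alpha$. Then two of them are compatible by Lemma~\ref{delta} and Main Lemma~\ref{amalg}(a).

Since $H$ is directed, two members of $\Pbb$ are compatible iff they intersect, and each member of $\Pbb$ has a reduction to any $\tau\in H$. Members of $\Pbb$ are product-open, and among uncountably many sets $[u]$ two intersect, by the $\Delta$-system lemma. So $\Pbb$ is ccc. Its size is bounded by Fact~\ref{basic}(c) and $(\kappa^+)^{<\kappa}=\kappa^+$. Counting nice names gives $\cfrak\leq\kappa^+$.
\end{proof}

By closure, $H$ is ${<}\kappa$-directed and $\Sbb$ adds no sequences of length ${<}\kappa$. Since $\Pbb$ is ccc, this gives:
\begin{equation}\label{eq:cap}
\begin{minipage}{0.85\textwidth}
In $V[H]$, any set of fewer than $\kappa$ nice $\Pbb$-names for subsets of $\omega$ belongs to $V$ and consists of $\tau$-names for a single $\tau\in H$.
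\end{minipage}
\end{equation}
In the final extension, let $M$ be the set of those coordinates $\xi$ of members of $H$ for which $m_\xi$ is infinite.

\begin{lemma}\label{plarge}
$\Sbb*\dot\Pbb$ forces that $|\dot M|=\kappa^+$ and $\pfrak\geq\kappa$.
\end{lemma}

\begin{proof}
By Lemma~\ref{mathias} with $\mathcal A=\emptyset$ and density, $M$ is unbounded in $\kappa^+$.

In $V[H]$, let $\mathcal A$ be a set of fewer than $\kappa$ nice $\Pbb$-names such that $\Pbb$ forces all their finite intersections to be infinite. Take $\tau\in H$ as in \eqref{eq:cap}. As $\tau$ is a complete subposet of $\Pbb$, it forces the same about $\mathcal A$, and so does every stronger system. By Lemma~\ref{mathias} and density below $\tau$, some $\sigma\in H$ adds an infinite pseudo-intersection of $\mathcal A$. Hence so does $\Pbb$.
\end{proof}

\begin{theorem}\label{ad}
$\Sbb*\dot\Pbb$ forces the following. If $Z\subseteq\dot M$ has size $\kappa^+$ and $A_\xi$ is an $\dot m_\xi$-sparse set for each $\xi\in Z$, then $A_\xi\cap A_{\xi'}$ is finite for some distinct $\xi,\xi'\in Z$.
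\end{theorem}

\begin{proof}
Suppose that $(\tau,p)$ forces that $\dot Z$ and $\langle\dot A_\xi:\xi\in\dot Z\rangle$ form a counterexample. For each $\alpha<\kappa^+$, use \eqref{eq:cap} to find $(\tau^\alpha,p_\alpha)\leq(\tau,p)$, a coordinate $\xi_\alpha\geq\alpha$ of $\tau^\alpha$, and a $\tau^\alpha$-name $\dot B_\alpha$ such that
\[(\tau^\alpha,p_\alpha)\Vdash\text{``}\xi_\alpha\in\dot Z\text{ and }\dot A_{\xi_\alpha}=\dot B_\alpha\text{''}.\]
Redefining $\dot B_\alpha$ to be empty whenever it is not $\dot m_{\xi_\alpha}$-sparse, we may assume that all conditions of $\tau^\alpha$ force it to be $\dot m_{\xi_\alpha}$-sparse. By Main Lemma~\ref{read}, we may also assume that $\tau^\alpha$ reads $\dot B_\alpha$.

Choose $\alpha$ and $\beta$ as in Lemma~\ref{delta}. Main Lemma~\ref{amalg}(b) gives a common extension $(\sigma,q)$ of $(\tau^\alpha,p_\alpha)$ and $(\tau^\beta,p_\beta)$ such that $q$ forces in $\sigma$ that $\dot B_\alpha\cap\dot B_\beta$ is finite. Since $\sigma$ forces itself to be a complete subposet of $\dot\Pbb$, the condition $(\sigma,q)$ forces that $\dot A_{\xi_\alpha}\cap\dot A_{\xi_\beta}$ is finite, a contradiction.
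\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
Work in the extension by $\Sbb*\dot\Pbb$, and let $\Dcal$ be dominating. For each $\xi\in M$, choose $D_\xi\in\Dcal$ whose enumeration eventually dominates that of $m_\xi$. Removing finitely many points from $D_\xi$ leaves an $m_\xi$-sparse set. So, by Theorem~\ref{ad}, every subset of $M$ of size $\kappa^+$ contains $\xi\neq\xi'$ with $D_\xi\cap D_{\xi'}$ finite. By the Erd\H{o}s--Dushnik--Miller theorem $\kappa^+\to(\kappa^+,\omega)^2$ \cite{DM}, infinitely many of the $D_\xi$ are pairwise almost disjoint. This proves (b), since Q-points are rapid.

As there are no Q-points, Canjar's theorem gives $\cov(\Mcal)<\dfrak$. Together with Lemmas~\ref{pres} and~\ref{plarge},
\[\kappa\leq\pfrak\leq\cov(\Mcal)<\dfrak\leq\cfrak\leq\kappa^+,\]
which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Since $\mathfrak m\leq\add(\Ncal)$, (ii) implies (i) by Raisonnier's theorem. Judah and Shelah \cite[Thm.~2]{JS} constructed a model with no rapid filters and with a Sierpi\'nski set of size $\cfrak>\aleph_2$. There $\cov(\Ncal)=\cfrak$, so (i) fails for $\cov(\Ncal)$. Each remaining cardinal is provably at least $\pfrak$ (see \cite{Bla10}), so (i) fails for it by Theorem~\ref{mainA} with $\kappa=\aleph_2$.
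\end{proof}

The model also excludes the analogues of rapid filters for measures, such as the Q-measures discussed in \cite{HO}.

\begin{corollary}
In the model of Theorem~\ref{mainA}, let $\nu$ be a finitely additive probability measure on $\mathcal P(\omega)$ vanishing on finite sets. Then $\{A:\nu(A)>0\}$ is not dominating.
\end{corollary}

\begin{proof}
Otherwise $\{A:\nu(A)>1/n\}$ is dominating for some $n$, because a countable union of non-dominating families is non-dominating. But this family has no $n$ pairwise almost disjoint members.
\end{proof}

\section{Measure zero modulo ideals and Q-points}\label{sec:NJ}

We recall the definitions from \cite{GM}. Let $\mu$ be the Lebesgue measure on $\cantor$ and let $J$ be an ideal on $\omega$ containing the finite sets. For a sequence $\bar c=\langle c_n:n<\omega\rangle$ of clopen subsets of $\cantor$, put
\[N_J(\bar c):=\{x\in\cantor:\{n:x\in c_n\}\notin J\}.\]
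Let $\overline\Omega$ be the set of such sequences with $\mu(\limsup_nc_n)=0$, and let $\ell^1(\Omega)$ be the set of those with $\sum_n\mu(c_n)<\infty$. A set belongs to $\Ncal_J$ if it is contained in $N_J(\bar c)$ for some $\bar c\in\overline\Omega$, and it belongs to $\Ncal^-_J$ if $\bar c$ can be found in $\ell^1(\Omega)$.

We use two standard facts. A rapid ultrafilter has, for each sequence of non-negative reals tending to $0$, a member on which this sequence is summable. A Q-point has, for each $t\in{}^\omega\omega$, a member $L$ such that $t(i)\leq j$ whenever $i<j$ are in $L$.

\begin{theorem}\label{char}
Let $J$ be a maximal ideal on $\omega$ with dual ultrafilter $U$. Then the following statements are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $\Ncal^-_J\neq\Ncal_J$.
\item $U$ is not rapid, and $f(U)$ is a Q-point for some finite-to-one $f\colon\omega\to\omega$.
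\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Fix $\bar c\in\overline\Omega$ with $N_J(\bar c)\notin\Ncal^-_J$. Note that $\mu(c_n)\to0$. If $U$ were rapid, $\sum_{n\in Y}\mu(c_n)$ would converge for some $Y\in U$, and replacing $c_n$ by $\emptyset$ for $n\notin Y$ would show that $N_J(\bar c)\in\Ncal^-_J$. So $U$ is not rapid.

Choose $a\in{}^\omega\omega$ with $\mu(\bigcup_{k\geq a(n)}c_k)<2^{-n}$, and an interval partition $\langle I_j:j<\omega\rangle$ such that $a(n)\leq\min I_{j+2}$ for $n\in I_j$. Let $f$ take the value $j$ on $I_j$. Given a partition of $\omega$ into finite sets, let $h(n)$ be larger than all $k$ such that $f(k)$ and $f(n)$ lie in the same piece. The sets
\[e_n:=\bigcup\{c_k:a(n)\leq k<h(n)\}\]
form a sequence in $\ell^1(\Omega)$, so there is some $x\in N_J(\bar c)\sm N_J(\bar e)$. Take $Y\in U$ such that $x\in c_n\sm e_n$ for all $n\in Y$ and $f$ has constant parity on $Y$. If $n,k\in Y$ and $f(n)<f(k)$, then $k\geq a(n)$ and $x\in c_k\sm e_n$, so $k\geq h(n)$. Hence $f[Y]$ meets each piece at most once, and $f(U)$ is a Q-point.

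(ii)$\Rightarrow$(i): Fix an increasing $g\in{}^\omega\omega$ such that no $Y\in U$ satisfies $|Y\cap g(l)|\leq l$ for all $l$. Put $b_i:=\sum_{j\leq i}2^{j^2+j}$. Since $f(U)$ is rapid, it contains a set $\{k_0<k_1<\cdots\}$ such that each $E_i:=f^{-1}[\{k_i\}]$ is disjoint from $g(b_i)$. If $E_i$ meets $g(l)$ then $b_i<l$, so any $Y\subseteq\bigcup_iE_i$ with $|Y\cap E_i|\leq2^{i^2+i}$ for all $i$ satisfies $|Y\cap g(l)|\leq l$ for all $l$. Therefore,
\begin{equation}\label{eq:thin}
\text{if $|Y\cap E_i|\leq2^{i^2+i}$ for all but finitely many $i$, then $Y\notin U$.}
\end{equation}
Let $\langle D_i:i<\omega\rangle$ be pairwise disjoint subsets of $\omega$ with $|D_i|=i$. Put $c_n:=\{x:x\rest D_i\equiv0\}$ for $n\in E_i$, and $c_n:=\emptyset$ for the remaining $n$. By the Borel--Cantelli lemma, $\bar c\in\overline\Omega$. We show that $N_J(\bar c)\nsubseteq N_J(\bar e)$ for any $\bar e\in\ell^1(\Omega)$.

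Let $C:=\sum_n\mu(e_n)$. As $f(U)$ is a Q-point, there is $L\subseteq\omega$ such that $E:=\bigcup_{i\in L}E_i\in U$ and, for $i<j$ in $L$ and $n\in E_i$, the set $e_n$ does not depend on the coordinates in $D_j$. Let $\nu$ be the product measure under which the coordinates in $\bigcup_{i\in L}D_i$ are $0$ and the others are fair coins. For $i\in L$ and $n\in E_i$, the set $e_n$ depends on at most $i^2$ of the fixed coordinates, so $\nu(e_n)\leq2^{i^2}\mu(e_n)$. By Markov's inequality,
\[\nu\big(\{x:|\{n\in E_i:x\in e_n\}|>2^{i^2+i}\}\big)\leq C2^{-i}\qquad(i\in L).\]
By the Borel--Cantelli lemma and \eqref{eq:thin}, $\{n\in E:x\in e_n\}\notin U$ for $\nu$-almost all $x$. On the other hand, $\nu$-almost all $x$ belong to $c_n$ for every $n\in E$. So $\nu$-almost all $x$ lie in $N_J(\bar c)\sm N_J(\bar e)$.
\end{proof}

\begin{corollary}\label{corQ}
There is a maximal ideal $J$ with $\Ncal^-_J=\Ncal_J$. There is a maximal ideal $J$ with $\Ncal^-_J\neq\Ncal_J$ iff there is a Q-point.
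\end{corollary}

\begin{proof}
If there are no Q-points, Theorem~\ref{char} gives equality for every maximal ideal. Suppose that $U_0$ is a Q-point. It is rapid, so equality holds for its dual ideal. Let $f\colon\omega\to\omega$ take each value $k$ exactly $k+1$ times, and give $n$ the weight $1/(f(n)+1)$. For $K\in U_0$, the set $f^{-1}[K]$ has infinite total weight. So some ultrafilter $U$ contains all these sets and no set of finite total weight. Then $f(U)=U_0$ and $U$ is not rapid, so equality fails for the dual ideal of $U$.
\end{proof}

\section{Open questions}\label{sec:Q}

Near coherence of filters implies that there are no rapid filters, and by \cite{GM} it makes $\Ncal_J$ the same for all maximal $J$.

\begin{question}
Is near coherence of filters consistent with $\pfrak>\aleph_1$?
\end{question}

By Theorems~\ref{mainA} and~\ref{mainB}, $\add(\Ncal)$ is the only entry of Cicho\'n's diagram that could yield a Q-point by being larger than $\aleph_1$.

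\begin{question}
Does $\add(\Ncal)>\aleph_1$ imply that there is a Q-point?
\end{question}

The proof of Main Lemma~\ref{read} relies on the topologies $\tau_\theta$ forming a chain. For this reason we amalgamate only over initial segments, which limits us to $\kappa^+$ coordinates.

\begin{question}
Is it consistent that there are no rapid filters, $\pfrak>\aleph_1$ and $\dfrak>\cov(\Mcal)^+$?
\end{question}

\end{document}
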